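\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Cplx}{\mathbb C}

\begin{document}

\title[Large bound states of the Einstein-Klein-Gordon equations]
{Large amplitude bound states of the Einstein-Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{83C20, 35Q75, 34B40, 34C23}
\keywords{Boson stars, Einstein-Klein-Gordon equations, singular
solutions, turning points}

\begin{abstract}
We prove that, for every number of nodes, there is a branch of
mini-boson stars with unbounded central amplitude, that every such
branch converges to a singular solution, and that its diagram of mass
against particle number has infinitely many cusps. We also show that
the masses of the excited states are unbounded.
\end{abstract}
\maketitle

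\section{Introduction}
We consider a free complex scalar field $e^{-it}\phi(r)$ coupled to the
static metric $-N^2dt^2+A^{-1}dr^2+r^2g_{\mathbb S^2}$. With $A=1-2m/r$
and $S=N/\sqrt A$, the Einstein-Klein-Gordon equations read, in suitable
units,
\begin{equation}\label{EKG}
(r^2SA\phi')'=r^2S(\mu-N^{-2})\phi,\qquad m'=\frac{r^2\rho}{2},\qquad
\frac{S'}{S}=\frac{r(\rho+p)}{2A},
\end{equation}
where the energy density and the radial pressure are
\begin{equation*}
\rho=A\phi'^2+(N^{-2}+\mu)\phi^2,\qquad p=A\phi'^2+(N^{-2}-\mu)\phi^2.
\end{equation*}
The parameter $\mu$ is the square of the boson mass, and $\mu=1$ unless
otherwise stated. A \emph{bound state} is a solution with
$\phi\not\equiv0$ which extends to $r=\infty$ with $A,S>0$ and for which
$m$ and $N$ have finite limits. We call it a \emph{boson star} if it is
regular at the centre,
\begin{equation}\label{centre}
\phi(0)=\sigma>0,\qquad N(0)=1/\alpha>0,\qquad \phi'(0)=m(0)=0.
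\end{equation}
Its mass, frequency and particle number are
\begin{equation*}
M=m(\infty),\qquad \omega=\frac1{N(\infty)},\qquad
Q=\int_0^\infty\frac{r^2\phi^2}{SA}\,dr.
\end{equation*}

These solutions, also called mini-boson stars, were found numerically by
Kaup \cite{K68} in 1968 and by Ruffini and Bonazzola \cite{RB69} in
1969. In 1987 Friedberg, Lee and Pang \cite{FLP87} computed the families
in which $\phi$ has $n$ zeros. Their work and later computations
\cite{KMS91,KKL05,LP17} gave a picture which has become standard. As
$\sigma$ increases, the point $(Q,M)$ zigzags through a seemingly
endless sequence of cusps towards a limit, while $(\omega,M)$ spirals
inwards. The largest mass in the $n$-th family grows without bound with
$n$.

The basic rigorous result is due to Bizo\'n and Wasserman \cite{BW00},
who proved by shooting that a boson star with $n$ zeros exists for each
$\alpha>1$ and each $n\geq0$. Their theorem does not describe the
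dependence on the parameter, and we know of no proof of the above
picture for any $n$. Spirals have been established for perfect fluids
\cite{M00,HRU03} and for isotropic collisionless matter \cite{AR07}.
There the star is obtained from an initial value problem. A boson star,
in contrast, solves a nonlinear eigenvalue problem. Its limit for
$\sigma\to\infty$ is not explicit and might be degenerate. The same
difficulty occurs for supercritical scalar elliptic equations, where
matching with a singular solution goes back to \cite{BN87}. It is met
by non-degeneracy assumptions in \cite{BFPS21}, while turning points are
obtained without such assumptions in \cite{GW11,PWW23}.

In this paper we prove the zigzag for every $n$, with no non-degeneracy
assumption. The boson stars with $n$ zeros contain a path on which
$\sigma$ runs from $0$ to $\infty$ (theorem \ref{branch-thm}). Along any
path with $\sigma\to\infty$ they converge to one of finitely many bound
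states with a singular centre, and $\omega$, $M$, $Q$ converge as well
(theorem \ref{limit-thm}). Both $M$ and $\omega$ oscillate infinitely
often. Hence the curve $(Q,M)$ has infinitely many cusps, and
arbitrarily many stars with $n$ zeros share the same mass, or the same
frequency (theorem \ref{zigzag-thm}). The main tool is the Wronskian of
the linearized system, that is, its symplectic form. On bound states it
equals $d(1/\omega)\wedge dM$, and this prevents the oscillations of the
core from being invisible at infinity.

If the limit is non-degenerate, then $(\omega,M)$ is asymptotically a
linear image of a logarithmic spiral (theorem \ref{spiral-thm}). This
last statement is conditional: we prove neither that the limit is
non-degenerate nor that it is unique.

Finally, we show that the mass is unbounded as $n\to\infty$ (theorem
\ref{mass-thm}).

\section{Mathematical Framework}
We write $c,C$ for positive constants, $f\asymp h$ for $ch\leq f\leq Ch$,
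and a dot for $r\,d/dr$.

\subsection{Hamiltonian setting}
Let $\Pi=r^2SA\phi'$ and
\begin{equation*}
H=\frac{r^2Sp}{2}=\frac{r^{-2}\Pi^2+r^2\phi^2}{2SA}-\frac{\mu r^2S\phi^2}{2}.
\end{equation*}
Then \eqref{EKG} is the Hamiltonian system $\phi'=H_\Pi$, $\Pi'=-H_\phi$,
$S'=H_m$, $m'=-H_S$. Consequently the form
\begin{equation}\label{Omega}
\Omega=d\phi\wedge d\Pi+dS\wedge dm+dH\wedge dr
\end{equation}
is symplectic on every hypersurface of $(r,\phi,\Pi,S,m)$-space which is
transversal to the solutions, and it is preserved by the flow between two
such hypersurfaces. If $\delta$ denotes the derivative at fixed $r$ in a
family of solutions, then
\begin{equation}\label{variation}
(S\,\delta m-\Pi\,\delta\phi)'=\delta(H-SH_S-\Pi H_\Pi)
=\delta\Big(\frac{r^2\phi^2}{SA}\Big).
\end{equation}
The problem \eqref{EKG}, \eqref{centre} has a unique local solution,
obtained by contraction \cite[proposition 3.1]{BW00}. The contraction
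also applies to complex parameters, so the solution is analytic in
$(\sigma,\alpha,\mu)$.

\subsection{Scaling properties}
If $(\phi,m,N)$ solves \eqref{EKG}, then for $\ell>0$ the functions
\begin{equation}\label{scaling}
\phi(\ell r),\qquad \ell^{-1}m(\ell r),\qquad \ell^{-1}N(\ell r)
\end{equation}
solve \eqref{EKG} with $\ell^2\mu$ in place of $\mu$. The invariant
quantities
\begin{equation*}
a=\frac1A,\quad Y=\frac{r^2\phi^2}{AN^2},\quad j=-r\phi\phi',\quad
q=\mu N^2,\quad x=\phi^2
\end{equation*}
satisfy, where $\phi\neq0$, a system without parameters:
\begin{equation}\label{universal}
\begin{split}
\dot a&=a\big(1-a+(1+q)Y+j^2/x\big),\\
\dot Y&=Y(4-2a+2qY-2j/x),\\
\dot j&=(1-q)Y-(a-qY)j-j^2/x,\\
\dot q&=2gq,\qquad \dot x=-2j.
\end{split}
\end{equation}
Here
\begin{equation*}
g=\frac{\dot N}{N}=\frac{a-1+ar^2p}{2},\qquad ar^2p=(1-q)Y+\dot\phi^2,
\end{equation*}
and $\dot\phi^2=j^2/x$.

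\subsection{The radial pressure}
The following identities are direct consequences of \eqref{EKG}:
\begin{align}
(Sp)'&=-S\Big(\frac{m(\rho+p)}{r^2A}+\frac{4A\phi'^2}{r}\Big),\label{Sp}\\
(N^2p)'&=-\mu\phi^2(N^2)'-\frac{4N^2A\phi'^2}{r},\label{Np}\\
\big(rSA(g-2j)\big)'&=SA\,(qY+2\dot\phi^2).\label{gj}
\end{align}
Moreover $\dot g=(2-q)Y-(a-qY)g$, so that $\Theta=(1+g)^2/a$ satisfies
\begin{equation}\label{Theta}
\dot\Theta=\frac{2(1+g)}{a}\,\big(1+2g-g^2-a-2\dot\phi^2\big).
\end{equation}
The use of such a quantity to bound $m/r$ is classical, see
\cite{B64,KS08}.

For $\mu=1$ we also use the variable $\xi$ with $d\xi=dr/(SA)$, in which
$\psi=r\phi$ solves
\begin{equation*}
\psi_{\xi\xi}+(W-K)\psi=0,\qquad W=1-N^2,\qquad
K=N^2\Big(\frac{2m}{r^3}-\phi^2\Big).
\end{equation*}
Where $W$ is positive and decreasing, $I=\psi^2+\psi_\xi^2/W$ satisfies
\begin{equation}\label{I}
-\frac{|K|}{\sqrt W}\leq(\ln I)_\xi\leq\frac{|K|}{\sqrt W}-(\ln W)_\xi .
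\end{equation}

We call data at $r_0>0$, together with a value $\mu\geq0$,
\emph{admissible} if $\phi\neq0$, $S>0$, $0<A<1$ and $\Theta<9$ at $r_0$.
We continue the solution to the maximal interval $[r_0,R)$ on which
$A,S>0$, and denote by $\nu\leq\infty$ the number of zeros of $\phi$
there. A solution of \eqref{EKG}, \eqref{centre} has admissible data at
every small $r_0$. The zeros of $\phi$ are simple, and $p>0$ at each of
them. By \eqref{Sp}, once $p\leq0$ the pressure is negative afterwards,
and there are no further zeros.

\begin{lem}\label{pressure-lem}
Consider a solution with admissible data.

(1) If $\mu=0$, then $\nu=\infty$.

(2) If $\mu=1$, the solution is a bound state if and only if $p>0$ on
$[r_0,R)$. In that case $N$ is increasing and $N(\infty)>1$. If
$N(r_1)\geq1+c$, then $\phi$ has no zero in $[r_1,\infty)$ and
\begin{equation}\label{tail}
\int_{r_1}^\infty r^2(\phi'^2+\phi^2)\,dr\leq C\,|\phi\Pi(r_1)|,
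\end{equation}
where $C$ depends only on $c$.
\end{lem}
\begin{proof}
For a bound state, $Sp$ is strictly decreasing and
$\int r^2|p|\,dr\leq 2M$. Hence $Sp\to0$ and $p>0$.

Conversely, let $p>0$ on $[r_0,R)$, which is automatic for $\mu=0$. Then
$2g>a-1>0$. At a point where $\Theta=9$ we would have $g>2$, and
$\dot\Theta<0$ by \eqref{Theta}. So $\Theta<9$ throughout. This gives
$(a+1)^2<36a$, hence
\begin{equation*}
1<a<34,\qquad 0<g<17 .
\end{equation*}
On bounded intervals $N$ and $S$ are therefore bounded. So is $\phi$,
because $\int r^2A\phi'^2dr\leq2m<r$, and then so is $\Pi$. Thus
$R=\infty$.

(1) Suppose that $\phi\neq0$ for large $r$. Put $V=-\dot\phi/\phi$,
$\Lambda=r/S$ and $L=a\Lambda$. Then
\begin{equation*}
\dot V=V^2-aV+L^2,\qquad \dot\Lambda=\Lambda(1-L^2N^2p),\qquad
N^2p=\phi^2(1+V^2/L^2).
\end{equation*}
By \eqref{Np}, $N^2p$ is bounded, so $L\geq c$. The first equation then
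shows that $V$ is eventually bounded below by a positive constant. It
also shows that $V\leq34$, since $V$ would otherwise blow up at a finite
radius. Hence $\phi\to0$ and $N^2p\to0$. But then $L\to\infty$, which is
incompatible with $V\leq 34$.

(2) Suppose first that $N<1$ everywhere. Then $S<6$ and
$S'/S\geq r\phi^2$, so that
\begin{equation}\label{finite}
\int_{r_0}^\infty\frac{\psi^2}{r}\,dr=\int_{r_0}^\infty r\phi^2\,dr<\infty.
\end{equation}
From $g\geq m/r$ we get $-\ln N\geq m/r$, hence $W\geq m/r$. Therefore
$K<W$ for $r\geq2$, and $|K|/\sqrt W\leq 2r^{-2}+C\sqrt r\,\phi^2$ is
integrable. Since $d\xi\asymp dr$, \eqref{I} gives $I\geq c$. For
$r\geq2$ the function $|\psi|$ is concave in $\xi$ between its zeros. If
there are finitely many zeros, $|\psi|$ is eventually nondecreasing,
contrary to \eqref{finite}. If there are infinitely many zeros $\xi_i$,
then $\max\psi^2\geq c$ between any two of them, and concavity gives
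\begin{equation*}
\int^\infty\frac{\psi^2}{\xi}\,d\xi\geq
\frac c3\sum_i\frac{\xi_{i+1}-\xi_i}{\xi_{i+1}}=\infty,
\end{equation*}
again contrary to \eqref{finite}.

Thus $N(r_1)>1$ for some $r_1$, and for $r\geq r_1$
\begin{equation}\label{forbidden}
(\phi\Pi)'=r^2S\big(A\phi'^2+(1-N^{-2})\phi^2\big)>0.
\end{equation}
If $\phi\Pi$ became nonnegative, $|\phi|$ would increase from there on and
$m$ would grow at least like $r^3$, which is impossible. So $\phi\Pi<0$,
and \eqref{tail} follows by integration. By \eqref{EKG}, $m$ and $S$ then
have finite limits.
\end{proof}

\begin{lem}\label{open-lem}
Let $n\geq0$. Among admissible data, let $U_+$ be the set where $\nu>n$,
and let $U_-$ be the set where $\nu\leq n$ and the solution is not a bound
state with $n$ zeros. Both sets are open. All bound states with data
close to those of a given one have the same number of zeros.
\end{lem}
\begin{proof}
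$U_+$ is open because zeros are simple. It contains all data with
$\mu=0$, so by \eqref{scaling} we may now take $\mu=1$. If $p<0$
somewhere, $\nu$ is locally constant. Otherwise we have a bound state,
and we choose $r_1$ with $N(r_1)>1$. Nearby solutions have the same
number of zeros before $r_1$. For them \eqref{forbidden} holds as long as
$p>0$. So they have at most one more zero, and none if they are bound
states.
\end{proof}

\section{Bound states}
\subsection{The exterior problem}
\begin{lem}\label{exterior-lem}
Consider a bound state with admissible data, and let $r_1$ be large.
Near its values $(\phi,\Pi,S,m)$ at $r_1$ there is an analytic function
$F$ with $dF\neq0$ whose zeros are exactly the data of bound states. On
$\{F=0\}$ the functions $\omega$, $M$ and
$Q_1=\int_{r_1}^\infty r^2\phi^2/(SA)\,dr$ are analytic, and
\begin{equation}\label{canonical}
S\,dm-\Pi\,d\phi=\omega^{-1}dM-dQ_1,\qquad
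\Omega=d(\omega^{-1})\wedge dM .
\end{equation}
\end{lem}
\begin{proof}
Let $X$ be the Hilbert space with norm
$\|\phi\|^2=\int_{r_1}^\infty r^2(|\phi'|^2+|\phi|^2)\,dr$. Note that
$r|\phi(r)|\leq\|\phi\|$. Let $B_\kappa$ be the set of continuous complex
pairs $(S,m)$ on $[r_1,\infty)$ within uniform distance $\kappa$ of the
limits of the given bound state. Since $S(\infty)>1$, we can fix $\kappa$
so that, on $B_{2\kappa}$ and uniformly for large $r_1$, the functions
$SA$ and $S-1/(SA)$ are bounded and have real parts at least $c$. By the
Lax-Milgram lemma the problem
\begin{equation*}
(r^2SA\Phi')'=r^2\big(S-1/(SA)\big)\Phi,\qquad\Phi(r_1)=1,
\end{equation*}
has a unique solution in $X$. It is analytic in $(S,m)$, and
$\|\Phi\|\leq Cr_1$.

With $\phi=\phi_1\Phi$, the last two equations of \eqref{EKG} with initial
values $(S_1,m_1)$ take the form
\begin{equation*}
(S,m)=(S_1,m_1)+\phi_1^2\,\mathcal T(S,m),
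\end{equation*}
where $\mathcal T$ is analytic and bounded by $Cr_1^2$ on $B_{2\kappa}$.
By Cauchy's estimate the right side is a contraction of $B_\kappa$ if
$(S_1,m_1)\in B_{\kappa/2}$ and $r_1|\phi_1|$ is small. The fixed point
is analytic in $(\phi_1,S_1,m_1)$, and for real data it gives a bound
state. We let $F$ be $\Pi$ minus the value of $r^2SA\phi_1\Phi'$ at $r_1$.

For the given bound state $\phi\Pi$ is monotone and integrable, so it
tends to zero. If $r_1$ is large, \eqref{tail} shows that every bound
state with nearby data has small norm in $X$, and hence
$(S,m)\in B_\kappa$. It is therefore one of those just constructed.

The first identity in \eqref{canonical} is the integral of
\eqref{variation} over $[r_1,\infty)$. The term $\Pi\,\delta\phi$ is
integrable and does not contribute at infinity. The second identity is
the exterior derivative of the first.
\end{proof}

\subsection{Existence of branches}
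Let $\mathcal B_n\subset(0,\infty)^2$ be the set of $(\sigma,\alpha)$ which
give a boson star with $n$ zeros.
\begin{thm}\label{branch-thm}
For every $n\geq0$ the set $\mathcal B_n$ is a locally finite graph with
analytic edges, along which
\begin{equation}\label{first-law}
dM=\omega\,dQ .
\end{equation}
It contains a simple path on which $\sigma$ tends to $0$ at one end and
to $\infty$ at the other.
\end{thm}
\begin{proof}
By lemma \ref{open-lem}, the complement of $\mathcal B_n$ is the disjoint
union of two open sets, which we again call $U_\pm$. If $\alpha\leq1$,
then $p(0)\leq0$ and $(\sigma,\alpha)\in U_-$. By \eqref{scaling} we may
normalize $N(0)=1$ and $\mu=\alpha^{-2}$. Lemma \ref{pressure-lem}(1) then
shows that $(\sigma,\alpha)\in U_+$ for large $\alpha$, locally uniformly
in $\sigma$. In particular $\sigma:\mathcal B_n\to(0,\infty)$ is proper.

By lemma \ref{exterior-lem}, the closed set $\mathcal B_n$ is locally the
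zero set of an analytic function. Its interior is therefore both open and
closed, hence empty. A nowhere dense analytic subset of a plane domain is
a locally finite graph with analytic edges \cite{L64}. Integrating
\eqref{variation} over $[0,r_1]$ and using \eqref{canonical}, we obtain
the familiar relation \eqref{first-law}.

Let $i>1$ and let $\alpha_i$ be large. The set $\mathcal B_n$ separates
the bottom of the rectangle $[1/i,i]\times[1,\alpha_i]$ from its top, so
it contains a connected set joining the two other sides. Only finitely
many components of $\mathcal B_n$ meet the line $\sigma=1$. On one of
them $\sigma$ therefore takes all positive values. Since $\sigma$ is
proper, K\"onig's lemma applied to a spanning tree of this component
gives the path.
\end{proof}

From now on a \emph{branch} is any simple path
$[0,\infty)\to\mathcal B_n$ along which $\sigma\to\infty$. We do not
assume that $\sigma$ is monotone along it.

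\section{The limit of infinite amplitude}
\subsection{Singular solutions}
For $1/x=0$ the first four equations of \eqref{universal} have the
equilibrium $(a,Y,j,q)=(2,1,\frac12,0)$. It corresponds to the
self-similar fluid sphere with $p=\rho$, see \cite{HRU03}. Let $u$ be the
deviation from this point. Using $x$ as independent variable, we get
\begin{equation}\label{inner}
-\frac{du}{dx}=\mathbb Au+\mathcal N(u,1/x),\qquad
\mathbb A=\begin{pmatrix}-2&2&0&2\\-2&0&0&2\\
-\frac12&1&-2&-\frac12\\0&0&0&2\end{pmatrix},
\end{equation}
where $\mathcal N$ is analytic and $\mathcal N=O(|u|^2+1/x)$. The
eigenvalues of $\mathbb A$ are
\begin{equation*}
\lambda=-1+i\sqrt3,\qquad\bar\lambda,\qquad-2,\qquad2 .
\end{equation*}
Let $z\in\Cplx$ and $y,q\in\Real$ be eigencoordinates for $\lambda$, $-2$
and $2$. The last one is the variable $q$ itself. We use the norm
$|u|=|z|+|y|+|q|$, and fix a small $\eta>0$ such that
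$\|\partial_u\mathcal N\|\leq1/100$ for $|u|\leq\eta$ and $1/x\leq\eta$.
We then fix $x_0$, large in terms of $\eta$.

A point $(u,x)$ of this region with $q>0$ determines admissible data for
$\mu=1$ through
\begin{equation}\label{dictionary}
r=\sqrt{\frac{qY}{ax}},\quad S=\sqrt{qa},\quad
m=\frac r2\Big(1-\frac1a\Big),\quad \phi=\sqrt x,\quad
\phi'=-\frac{j}{r\phi}.
\end{equation}
To include $q=0$ we rescale to $N=1$ and $\mu=q$. Thus lemma
\ref{open-lem} applies for $q\geq0$.

Each of $r$, $S$, $m$ and $H=\frac{S}{2a}((1-q)Y+j^2/x)$ is $\sqrt q$
times a function of $u$ which is bounded in $C^1$, uniformly in $x$.
Hence the restriction $\Omega_x$ of \eqref{Omega} to a level set of $x$
has uniformly bounded coefficients in the variable $u$.

The difference of two solutions of \eqref{inner} in our region satisfies
an equation $-dv/dx=(\mathbb A+\mathcal E)v$ with
$\|\mathcal E\|\leq1/100$, and so does a solution of the linearized
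equation. In both cases
\begin{equation}\label{cone}
-\frac{d}{dx}\big(|v_q|-|v_z|-|v_y|\big)\geq\frac12|v|.
\end{equation}

\begin{lem}\label{singular-lem}
For $|s|<4/x_0$ there is a solution $u_s$ of \eqref{inner} on
$[x_0,\infty)$ with $q(x_0)=s$. It is analytic in $s$, and
\begin{equation*}
|u_s(x)|\leq C/x\leq\eta,\qquad|\partial_su_s(x)|\leq C'x^{C'}e^{-2x}.
\end{equation*}
\end{lem}
\begin{proof}
We solve
\begin{gather*}
z(x)=\int_x^\infty e^{\lambda(x'-x)}\mathcal N_z\,dx',\qquad
y(x)=\int_x^\infty e^{-2(x'-x)}\mathcal N_y\,dx',\\
q(x)=se^{-2(x-x_0)}-\int_{x_0}^xe^{-2(x-x')}\mathcal N_q\,dx'.
\end{gather*}
Since $|\mathcal N|\leq|u|/100+C/x$, the right sides define a contraction
for the norm $\sup x|u(x)|$ on a ball whose radius does not depend on
$x_0$. The fixed point is analytic in $s$, and $J=\partial_su_s$ is
bounded. If $|J_q|-|J_z|-|J_y|$ were negative somewhere, it would tend to
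$-\infty$ as $x\to\infty$ by \eqref{cone}. Hence $|J|\leq2|J_q|$, and
$d\ln|J_q|/dx=-2+O(1/x)$.
\end{proof}

For $s>0$ we have $q>0$, and \eqref{dictionary} turns $u_s$ into a
solution of \eqref{EKG}, which we continue outwards and call a
\emph{singular solution}. As $r\to0$ it satisfies
\begin{equation*}
\phi^2\sim\ln(1/r),\qquad 2m/r\to1/2,\qquad N\to0 .
\end{equation*}

\begin{lem}\label{apriori-lem}
Boson stars and singular bound states satisfy $p\geq\phi^4$. In
particular $q\leq2/x$ wherever $|u|\leq\eta$ and $x\geq x_0$, and
$q\leq\sigma^{-2}$ at the centre of a boson star.
\end{lem}
\begin{proof}
The function $rSA(g-2j)$ vanishes at $r=0$. By \eqref{gj}, $g\geq2j$, so
$\phi^2+\ln N$ is nondecreasing. Fix $r$ and put $h=\ln(N(r')/N(r))$ for
$r'\geq r$. Then $\phi^2(r')\geq\phi^2(r)-h$. Since $\phi\to0$, the range
of $h$ contains $[0,\phi^2(r))$. Now \eqref{Np} gives
\begin{equation*}
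p(r)\geq\frac1{N^2(r)}\int_r^\infty\phi^2\,d(N^2)
\geq\int_0^{\phi^2(r)}2\big(\phi^2(r)-h\big)\,dh=\phi^4(r).
\end{equation*}
This reads $qx\leq1-q+j^2/(xY)$, and $\alpha^2-1\geq\sigma^2$ at a regular
centre.
\end{proof}

\subsection{Convergence of the branches}
\begin{lem}\label{core-lem}
For a boson star with large $\sigma$, the function $x=\phi^2$ decreases
from $\sigma^2$ to $x_0$, and $s=q(x_0)$ lies in $(0,2/x_0]$. Let
$v=u-u_s$ and $\zeta=v_z(x_0)$. Then $|v(x_0)|\leq4|\zeta|$ and
\begin{align}
\ln\zeta&=(-1+i\sqrt3)\,\sigma^2+O(\ln\sigma),\label{zeta}\\
\Omega_{x_0}\big(\partial_su_s(x_0),v(x_0)\big)
&=O\big(\sigma^Ce^{-2\sigma^2}\big).\label{wronskian}
\end{align}
Here $\Omega_{x_0}$ is evaluated at $u_s(x_0)$, and $\ln\zeta$ depends
continuously on the star.
\end{lem}
\begin{proof}
In the variables $(a,Y,j,q,1/x)$ the system \eqref{universal} is
polynomial. The point $(1,0,0,\alpha^{-2},\sigma^{-2})$ is an equilibrium
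with eigenvalues $2,-1,-1,0,0$, and the star is the half $Y>0$ of its
one-dimensional strong unstable manifold. This manifold depends
continuously on the equilibrium, which tends to $(1,0,0,0,0)$ as
$\sigma\to\infty$ by lemma \ref{apriori-lem}. The limiting orbit solves
\begin{equation*}
\dot a=a(1-a+Y),\qquad\dot Y=Y(4-2a),\qquad\dot j=Y-aj,
\end{equation*}
and has $j>0$. Along it the function $2a-4\ln a+Y-\ln Y$ has derivative
$-2(a-2)^2$, so $u\to0$ by LaSalle's principle. For $q=0$ the coordinate
$z$ depends only on $(a,Y)$, and $(2,1)$ is a hyperbolic focus. Hence
$|z|\asymp r^{-1}$ for large $r$, while $y=O(r^{-3/2})$.

We fix a point of this orbit with $|u|<\eta/4$ and $|y|<|z|$, and let $T$
be the integral of $2j\,dr/r$ up to it. As $\sigma\to\infty$, the value of
$u$ for the star at $x_1=\sigma^2-T$ tends to this point.

For $x_0\leq x\leq x_1$, as long as $|u|\leq\eta$, we have $q\leq2/x$ and
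therefore
\begin{equation*}
-\frac{d}{dx}(|z|+|y|)\leq-\frac12(|z|+|y|)+\frac Cx .
\end{equation*}
Since $x_0$ is large, $|u|<\eta$ on all of $[x_0,x_1]$.

We have $v_q(x_0)=0$, so \eqref{cone} gives $|v_q|\leq|v_z|+|v_y|$ on
$[x_0,x_1]$. Since $u_s(x_1)\to0$, we have $|v_y|<|v_z|$ at $x_1$. This
persists as $x$ decreases, because $v\neq0$ and at a point of equality
\begin{equation*}
-\frac{d}{dx}(|v_z|-|v_y|)\geq|v_z|-\frac{|v|}{100}>0 .
\end{equation*}
Hence $|v|\leq4|v_z|$, and
\begin{equation*}
\Big|\frac{d\ln v_z}{dx}+\lambda\Big|\leq4\|\mathcal E\|
\leq\min\Big(\frac1{25},\,C|v|+\frac Cx\Big).
\end{equation*}
The first bound gives $|v|\leq Ce^{-(x_1-x)/2}$. The second then gives
\begin{equation*}
\ln v_z(x)=\lambda(x_1-x)+O(\ln\sigma),
\end{equation*}
where the logarithm at $x_1$ is taken near a fixed value. This proves
\eqref{zeta}.

Finally, let $w(x)=\Omega_x(\partial_su_s,v)$. This Wronskian would be
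constant if $v$ solved the equation linearized at $u_s$, and $v$ does so
up to an error $O(|v|^2)$. By lemma \ref{singular-lem},
\begin{equation*}
|w(x_1)|\leq C\sigma^Ce^{-2x_1},\qquad
\Big|\frac{dw}{dx}\Big|\leq C\sigma^Ce^{-2x}e^{-2(x_1-x)} ,
\end{equation*}
and \eqref{wronskian} follows by integration.
\end{proof}

\begin{thm}\label{limit-thm}
For every $n\geq0$ the singular solutions $u_s$ include at least one, and
only finitely many, bound states with $n$ zeros. Along every branch in
$\mathcal B_n$ the stars converge to one of them, locally uniformly in
$r>0$. Moreover $(\omega,M,Q)$ converges to its values
$(\omega_*,M_*,Q_*)$, where $0<\omega_*<1$ and $0<M_*,Q_*<\infty$.
\end{thm}
\begin{proof}
Let $\Sigma_n$ be the set of $s\in[0,4/x_0)$ for which $u_s(x_0)$ lies
neither in $U_+$ nor in $U_-$. It is relatively closed, and it is
contained in $(0,2/x_0]$ by lemmas \ref{pressure-lem} and
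\ref{apriori-lem}. So it is compact. Locally it is the zero set of an
analytic function, and it is not the whole interval. Hence it is finite.

Along a branch, $v(x_0)\to0$. By lemma \ref{open-lem} all limit points of
$s$ lie in $\Sigma_n$. As $s$ is continuous, it converges to some
$s_*\in\Sigma_n$. In particular $\Sigma_n\neq\emptyset$ by theorem
\ref{branch-thm}. Continuous dependence and lemma \ref{exterior-lem} give
the convergence of the solutions and of $\omega$, $M$ and $Q_1$. In the
region $x\geq x_0$ the integrand of $Q$ equals $Y\sqrt{q/a}$, which is
uniformly bounded. So $Q$ converges too.
\end{proof}

\section{Oscillations of mass and frequency}
We fix a branch and its limit. We transport the objects of lemma
\ref{exterior-lem} by the flow to the hypersurface $x=x_0$. From now on we
write $s$ for $s-s_*$, and we put $\gamma(s)=u_{s_*+s}(x_0)$.

The $q$-component of $\gamma'$ is $1$. Hence
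\begin{equation*}
P_s=\{v:\ v_q=0,\ \Omega(\gamma'(s),v)=0\}
\end{equation*}
is a plane, analytic in $s$, on which $\Omega$ is non-degenerate. By lemma
\ref{core-lem}, $v(x_0)/|\zeta|$ is bounded and its limit points lie in
$P_0$. Since $\zeta$ turns around the origin infinitely often, the
coordinate $z$ maps $P_0$ onto $\Cplx$. For small $s$ let
$E(s):\Cplx\to P_s$ be the real linear inverse of $z$. Along the branch,
\begin{equation}\label{expansion}
u(x_0)=\gamma(s)+E(s)\zeta+O\big(\sigma^Ce^{-2\sigma^2}\big),\qquad
F(u(x_0))=0 .
\end{equation}
Since $\Sigma_n$ is finite, $F(\gamma(s))$ vanishes at $s=0$ to a finite
order $k\geq1$.

\subsection{Infinitely many cusps}
We say that a function \emph{oscillates} along the branch if, for every
integer $i$ and every terminal part of the branch, there is a level which
it crosses at least $i$ times on that part.

\begin{thm}\label{zigzag-thm}
Let $n\geq0$ and consider any branch in $\mathcal B_n$. Every analytic
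function $G(\omega,M)$ with $dG(\omega_*,M_*)\neq0$ oscillates along it.
In particular:

(1) Each of $\omega$, $M$ and $Q$ has infinitely many turning points.

(2) The curve $(Q,M)$ has infinitely many cusps, that is, points where it
reverses its direction while its slope is continuous. They converge to
$(Q_*,M_*)$.

(3) There are arbitrarily many boson stars with $n$ zeros and equal mass,
and arbitrarily many with $n$ zeros and equal frequency.
\end{thm}
\begin{proof}
Assertions (1)--(3) follow from the first statement, \eqref{first-law} and
theorem \ref{limit-thm}.

We may assume that $G(\omega_*,M_*)=0$. If $G$ changes sign infinitely
often there is nothing to prove. So we assume that $G\geq0$ far out on the
branch, replacing $G$ by $-G$ if necessary. Put $\epsilon=|\zeta|$. A
\emph{turn} is an arc of the branch on which $\arg\zeta$ increases by
$2\pi$ between the endpoints. On a turn, $\zeta$ meets every ray from the
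origin. We shall find $0<\theta<\theta'$ such that
\begin{equation}\label{goal}
\begin{gathered}
\text{every sufficiently late turn contains a point with }
G\geq\epsilon^{\theta}\\
\text{and a point with }G\leq\epsilon^{\theta'}.
\end{gathered}
\end{equation}
This suffices. For large $\tau$, take an arc on which $\arg\zeta$ goes from
$\tau$ to $\tau+2\pi i$ and stays between these values. It consists of $i$
turns, and $\ln\epsilon=-(1+o(1))\tau/\sqrt3$ on it by \eqref{zeta}. So
the level $\exp(-(\theta+\theta')\tau/(2\sqrt3))$ is crossed on each of
these turns.

\emph{Step 1: the Poisson bracket.} Extend $G$ analytically from $\{F=0\}$
to a neighbourhood. The restriction of $\Omega$ to $\{F=0\}$ has rank two,
and its kernel is spanned by the Hamiltonian vector field of $F$. By
\eqref{canonical}, $d\omega$ and $dM$ are independent on $\{F=0\}$ and
vanish on this kernel. Hence $dF$ and $dG$ are independent, and the
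Poisson bracket of $F$ and $G$ vanishes on $\{F=0\}$.

Choose an analytic vector $e(s)$ which is $\Omega$-orthogonal to $P_s$ and
has $\Omega(\gamma',e)=1$. At the point $\gamma(s)$ put
\begin{equation*}
F_0(s)=F,\qquad F_1(s)=dF\circ E(s),\qquad F_2(s)=dF(e(s)),
\end{equation*}
and define $G_0,G_1,G_2$ in the same way. Thus $F_1$ and $G_1$ are real
linear forms on $\Cplx$, and we write $F_1\wedge G_1$ for their
determinant. The vectors $(F_0',F_1,F_2)$ and $(G_0',G_1,G_2)$ are
independent at $s=0$. The vanishing of the bracket gives
\begin{equation}\label{bracket}
F_0'G_2-F_2G_0'+\chi\,F_1\wedge G_1=O(s^k),
\end{equation}
where $\chi$ is analytic and $\chi(0)\neq0$. By \eqref{expansion}, along
the branch,
\begin{equation}\label{FG}
F_0(s)+F_1(s)\zeta=O(\epsilon^{2-}),\qquad
G=G_0(s)+G_1(s)\zeta+O(\epsilon^{2-}).
\end{equation}
Here $O(\epsilon^{2-})$ means $O(\epsilon^{b})$ for every $b<2$.

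Let $l$ and $h$ be the orders of vanishing of $G_0$ and $F_1$ at $s=0$. If
$l\geq k$, we subtract an analytic multiple of $F$ from $G$ to make $G_0$
vanish identically. Three cases remain.

(a) $l<k$ and $h=0$.

(b) $l<k$ and $h>0$. Then $F_0'(0)=0$ and $F_2(0)\neq0$. By
\eqref{bracket}, $F_1\wedge G_1$ has order exactly $l-1$. Hence
$1\leq h\leq l-1$. Thus $G_0'(0)=0$, and $G_1(0)\neq0$ by independence.

(c) $l=\infty$. Then $G_1(0)=0$, since otherwise $G$ would change sign by
\eqref{FG}. So $G_2(0)\neq0$, and by \eqref{bracket} $F_1\wedge G_1$ has
order exactly $k-1$. Hence $k\geq2$, and $h=0$ by independence.

\emph{Step 2: the size of $s$.} Put $d=k-h$ and write
$F_1=s^h(f+O(s))$ with a linear form $f\neq0$. We claim that there is an
open set $\mathcal S$ of rays such that
\begin{equation}\label{generic}
|s|^d\asymp\epsilon\quad\text{when $\zeta$ lies on a fixed ray of }
\mathcal S .
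\end{equation}
For $h=0$ this follows from \eqref{FG} on all rays outside $\ker f$. In
case (b) take the rays outside $\ker f$ on which $G_1(0)\zeta<0$. There
$G\geq0$ forces $|s|^l\geq c\epsilon$, so $|s|^h\geq c\epsilon^{1-1/l}$.
Dividing the first equation of \eqref{FG} by $s^h$ gives \eqref{generic}.
It follows also that $l\leq d$ in this case.

Thus in all cases $h<d$, $d\geq2$ and $k<2d$. If $\zeta\in\ker f$, then
$|s|^k\leq C|s|^{h+1}\epsilon+O(\epsilon^{2-})$ by \eqref{FG}. So there is
$\kappa\in(0,1/d)$ such that, far out on the branch,
\begin{equation}\label{special}
|s|^d\leq\epsilon^{1+\kappa}\quad\text{when }\zeta\in\ker f.
\end{equation}

\emph{Step 3: proof of \eqref{goal}.} Suppose that $l<d$. We use
$G=G_0(s)+O(\epsilon)$. On a ray of $\mathcal S$ we get
$G\asymp\epsilon^{l/d}$, and on $\ker f$ we get
$G=O(\epsilon^{(1+\kappa)l/d}+\epsilon)$. This proves \eqref{goal}.

Suppose now that $l\geq d$. We are then in case (b) with $l=d$, or in case
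(c). In both, $F_1\wedge G_1$ has order $d-1$. The linear form
$D=G_1-(G_0/F_0)F_1$ is analytic at $s=0$ and satisfies
$F_1\wedge D=F_1\wedge G_1$. Its order $\beta$ is therefore at most
$d-1-h$. Eliminating $G_0$ from \eqref{FG}, we find for $s\neq0$
\begin{equation}\label{reduced}
G=D(s)\zeta+|s|^{-h}\,O(\epsilon^{2-}).
\end{equation}
Take a ray of $\mathcal S$ on which the leading coefficient of $D$ does not
vanish. Since $2-h/d\geq1+(\beta+1)/d$, we have
$G\asymp\epsilon^{1+\beta/d}$ on this ray. It remains to find, on every
late turn, a point where $G$ is smaller by a fixed power of $\epsilon$.

Let $\beta>0$. By \eqref{generic}, \eqref{special} and continuity, every
late turn contains a point with $|s|^d=\epsilon^{1+\kappa}$. There the two
terms of \eqref{reduced} have exponents at least $1+(1+\kappa)\beta/d$ and
arbitrarily close to $2-(1+\kappa)h/d$. Both numbers exceed $1+\beta/d$,
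because $\kappa h<1$.

Let $\beta=0$. For $\zeta\in\ker f$, \eqref{FG} and \eqref{special} give
$G=G_1(0)\zeta+O(\epsilon^{1+\kappa})$. Since $G\geq0$ on both rays of this
line, $G_1(0)$ vanishes on it, and $G=O(\epsilon^{1+\kappa})$ there. This
completes the proof.
\end{proof}

\subsection{The spiral}
We call the limit of the branch \emph{non-degenerate} if $k=1$.
\begin{thm}\label{spiral-thm}
If the limit is non-degenerate, there is an invertible real linear map
$B:\Cplx\to\Real^2$ such that, with $\zeta$ as in \eqref{zeta},
\begin{equation*}
(\omega-\omega_*,M-M_*)=B\zeta+O\big(\sigma^Ce^{-2\sigma^2}\big).
\end{equation*}
The branch then winds around $(\omega_*,M_*)$ infinitely often. It contains
infinitely many stars of mass $M_*$ and infinitely many of frequency
$\omega_*$.
\end{thm}
\begin{proof}
Since $F_0'(0)\neq0$, we can solve \eqref{expansion} for $s$. Up to the
stated error, $u(x_0)-\gamma(0)$ equals
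\begin{equation*}
\tilde E\zeta=E(0)\zeta-\frac{F_1(0)\zeta}{F_0'(0)}\,\gamma'(0).
\end{equation*}
The range of $\tilde E$ is tangent to $\{F=0\}$. As $\gamma'(0)$ is
$\Omega$-orthogonal to $P_0$, the pull-backs of $\Omega$ by $\tilde E$ and
by $E(0)$ coincide, and they are not zero. By \eqref{canonical},
$B=(d\omega,dM)\circ\tilde E$ is invertible.
\end{proof}

\section{Highly excited states}
By theorem \ref{branch-thm}, boson stars exist for every $\sigma>0$ and
every $n$. We show that their masses have no upper bound.
\begin{thm}\label{mass-thm}
Fix a sufficiently small $\sigma>0$. The least mass of a boson star with
central amplitude $\sigma$ and $n$ zeros tends to infinity as
$n\to\infty$.
\end{thm}
\begin{proof}
For $\mu=1$ the number $\nu$ is finite by lemma \ref{pressure-lem}, and
hence locally bounded in $\alpha$ by lemma \ref{open-lem}. So
$\alpha\to\infty$ as $n\to\infty$. We prove that $M\geq c\sigma^2\alpha^2$
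for large $\alpha$. The constants below do not depend on $\sigma$ or
$\alpha$.

Define $r_2$ by $N^2(r_2)=1/2$. On $[0,r_2]$ we have $1/2\leq W\leq1$,
$\phi^2\leq p\leq\rho\leq3p$ and
\begin{equation}\label{p-psi}
r^2N^2p=(\psi_\xi-SA\phi)^2+W\psi^2 .
\end{equation}
By \eqref{Np}, $N^2p\leq\sigma^2$, so that $\phi^2\leq2\sigma^2$. Also
$I(0)\asymp\sigma^2\alpha^{-2}$.

Suppose that $I\leq8I(0)$ on an initial part of $[0,r_2]$. There
$r^2p\leq2I/N^2+2\phi^2\leq C\sigma^2$ by \eqref{p-psi}, and therefore
\begin{equation*}
\rho+\frac m{r^3}\leq\frac{C\sigma^2\alpha^2}{(1+\alpha r)^2}.
\end{equation*}
For small $\sigma$ this gives $A\geq1/2$ and
$g\leq\frac15\,\alpha r/(1+\alpha r)$. Hence
\begin{equation}\label{lapse}
N\leq\alpha^{-1}(1+\alpha r)^{1/5},
\end{equation}
and
\begin{equation*}
\int|K|\,d\xi\leq C\sigma^2\int_0^\infty\alpha(1+\alpha r)^{-9/5}\,dr
\leq C\sigma^2 .
\end{equation*}
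Now \eqref{I} yields $I(0)/2\leq I\leq4I(0)$ for small $\sigma$. By
continuity all these bounds hold on the whole of $[0,r_2]$.

From \eqref{lapse} we get $r_2\geq c\alpha^4$. For $2\leq r\leq r_2$ we have
$|SA\phi|\leq|\psi|/2$, and \eqref{p-psi} gives $m'\geq r^2N^2p\geq I/4$.
Hence $M\geq(r_2-2)I(0)/8\geq c\sigma^2\alpha^2$.
\end{proof}

\end{document}
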